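\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf On Dynamo Action with a Purely Toroidal Magnetic Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract } We construct a smooth time-periodic incompressible flow in a
ball for which the induction equation has an exponentially growing solution
that is purely toroidal at all times.

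\vspace{1cm}
\noindent
{\bf Mathematics subject classification}: 76W05, 35K, 86A25.

\noindent
{\bf Key Words}: kinematic dynamo, toroidal magnetic field, antidynamo
theorems, invisible dynamo.

\section{Introduction}

This paper settles the question whether the motion of a conducting ball can
maintain a magnetic field that has no radial component. Let $\Om$ be the unit
ball in $\mathbb R^3$. A magnetic field $B$ carried by a velocity $u$ obeys the
induction equation
\begin{equation}\label{i1}
 \pa_tB-\De B=\curl(u\times B),\qquad \dv B=0\qquad\mbox{in }\Om,
\end{equation}
and it is called \emph{toroidal} if
\begin{equation}\label{i2}
 B=\na T\times x
\end{equation}
for a scalar function $T$. We show that toroidal fields can grow exponentially.

The opposite answer has been the expected one. Classical antidynamo theorems
rule out axisymmetric fields \cite{C}, \cite{KT}, and flows tangent to the
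spheres $|x|=r$ \cite{BG}. Decay theorems for toroidal fields are due to Kaiser,
Schmitt, and Busse \cite{KSB} and to Kaiser \cite{K}. The radial component of
(\ref{i1}) shows that a toroidal solution satisfies
\begin{equation}\label{i3}
 B\cdot\na(u\cdot x)=0.
\end{equation}
The decay theorems, as we understand them, concern the scalar equation that
results from solving this constraint in the form
\begin{equation}\label{i4}
 u\cdot x=f(T,|x|,t).
\end{equation}
But (\ref{i4}) is stronger than (\ref{i3}). A level set of $T$ on a sphere may
consist of several curves, and (\ref{i3}) allows them to have different radial
velocities. We know of no earlier result that decides the question without
(\ref{i4}). The recent rigorous constructions of dynamos, such as \cite{CSV} and
\cite{DFLM}, do not impose (\ref{i2}).

Our mechanism goes back to an idea of Alfv\'en \cite{A}: a flux loop is pinched
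into two loops, which are then superposed. A flow tangent to the spheres turns
one ring of field into two. A meridional flow carries these rings to different
spheres. A second tangential flow gives them the same orientation, and the flux
is almost doubled.

The difficulty is that (\ref{i3}) must hold exactly while diffusion acts. A
meridional flow respects (\ref{i3}) if the field is axisymmetric, whereas the
pinching leaves a field that is only nearly so. We therefore let the velocity
depend on the field, see Proposition \ref{3p3}. The evolution over one cycle then
becomes nonlinear. We keep it close to an operator of rank one and obtain a
periodic flow from the Schauder theorem.

We prove the following statement.
\begin{theorem}\label{it1}
For every $t_0>0$, there exist numbers $t_*\in]0,t_0[$ and $\lambda>3/2$ and
functions $u,T\in C^\infty(\overline\Om\times\mathbb R)$ with the following
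properties.

The velocity $u$ is divergence free, vanishes for $x$ outside a compact subset of
$\Om$, and is $t_*$-periodic in time. The function $T$ vanishes on $\pa\Om$. The
toroidal field $B=\na T\times x$ is not identically zero, solves (\ref{i1}), and
satisfies
\begin{equation}\label{i5}
 B(x,t+t_*)=\lambda B(x,t),\qquad x\in\overline\Om,\quad t\in\mathbb R.
\end{equation}
\end{theorem}
Thus there is no antidynamo theorem for general toroidal fields, and a
hypothesis such as (\ref{i4}) cannot be dropped. Proposition \ref{2p4} shows what
(\ref{i4}) forbids. The boundary conditions for an insulating exterior are
checked in Section 5. Our flows depend on time, and we make no claim about steady
ones.

\section{Some preliminary facts on toroidal fields}

We write $x=r\om$ with $\om\in S^2$, set $\mu=\om_3$, and let $\varphi$ be the
azimuthal angle, so that $d\om=d\mu\,d\varphi$. The operators $\na_S$, $\dv_S$,
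and $\De_S$ act on the unit sphere, and $\De_S^{-1}$ acts on functions with zero
mean. The spherical mean of $h$ is
$$\langle h\rangle(r)=\frac1{4\pi}\int\limits_{S^2}h(r\om)\,d\om.$$
For a vector field $u$, we put
$$w=u\cdot x,\qquad u_S=u-r^{-1}w\,\om.$$
A \emph{shell} is a set $\{\rho\le r\le1-\rho\}$ with $\rho>0$. A function of $r$
and $\mu$ only is called axisymmetric.

Let $H=\{T\in L_2(\Om):\ \langle T\rangle=0\}$, and let $A$ be the operator $-\De$
in $H$ with the Dirichlet condition. For real $k\ge0$, set
$$V^k=D(A^{k/2}),\qquad |T|_k=\|A^{k/2}T\|_{L_2(\Om)},\qquad
V=\bigcap_kV^k,\qquad E(t)=e^{-tA}.$$
Elements of the Fr\'echet space $V$ are smooth in $\overline\Om$ and vanish on
$\pa\Om$. The space $V^k$ embeds into the Sobolev space $W^k_2(\Om)$. Conversely,
a function from $W^k_2(\Om)\cap H$ supported in a fixed shell belongs to $V^k$,
and the two norms are equivalent on such functions. We also recall that
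\begin{equation}\label{21}
 |E(t)T|_{k+a}\le c\,t^{-a/2}|T|_k,\qquad a\ge0,\quad t>0.
\end{equation}

A \emph{flow on} $[0,t_*]$ is a divergence free field
$u\in C_0^\infty((\Om\setminus\{0\})\times]0,t_*[)$. We say that $T_1\in V$ is
\emph{reachable} from $T_0\in V$ in time $t_*$ if there are a flow $u$ on
$[0,t_*]$ and a function $T\in C^\infty([0,t_*];V)$ such that $T(0)=T_0$,
$T(t_*)=T_1$, and $\na T\times x$ solves (\ref{i1}). Near the ends of the time
interval, $T$ solves the heat equation. Hence such solutions can be joined
smoothly, and reachability is transitive.

We need two lemmas. The first reduces (\ref{i1}) to a scalar equation. The second
is a standard fact about semilinear equations, see \cite{H}.

\begin{lemma}\label{2l1}
Let $u$ and $T$ be smooth and let $B=\na T\times x$ satisfy (\ref{i3}). Then the
function
\begin{equation}\label{22}
 G=\De_S^{-1}\dv_S(w\na_ST)
\end{equation}
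satisfies $\na_SG=w\na_ST$. Moreover, $B$ solves (\ref{i1}) if and only if
\begin{equation}\label{23}
 \pa_tT-\De T+u_S\cdot\na T+r^{-1}\pa_rG
\end{equation}
depends on $r$ and $t$ only.
\end{lemma}

\begin{lemma}\label{2l2}
Let $F$ be a $C^\infty$ map of $[0,t_*]\times V^k$ into $V^{k-1}$ for every
$k\ge3$. Assume that $F(t,0)=0$ and
$$|F(t,\theta)-F(t,\theta')|_2\le L|\theta-\theta'|_3\qquad\mbox{if}\quad
|\theta|_3,\ |\theta'|_3\le\delta_1.$$
There is $C=C(L,t_*)$ such that, for $\theta_0\in V$ with
$C|\theta_0|_3\le\delta_1$, the problem
$$\pa_t\theta+A\theta=F(t,\theta),\qquad\theta(0)=\theta_0$$
has a unique solution $\theta\in C^\infty([0,t_*];V)$ with
$|\theta(t)|_3\le C|\theta_0|_3$.

If $F$, as a map of $[0,t_*]\times V^3$ into $V^2$, is jointly continuous in its
arguments and a parameter, with $L$ and $\delta_1$ fixed, then
$\theta\in C([0,t_*];V^3)$ depends continuously on the parameter and on
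$\theta_0\in V^3$.
\end{lemma}

\begin{remark}\label{2r3}\rm
For arbitrary $u$ and $T$, define $G$ by (\ref{22}) and put
$$N(u,T)=\langle h\rangle-h,\qquad h=u_S\cdot\na T+r^{-1}\pa_rG.$$
By Lemma \ref{2l1}, every smooth solution of
\begin{equation}\label{24}
 \pa_tT+AT=N(u,T)
\end{equation}
that satisfies (\ref{i3}) gives a solution of (\ref{i1}). The identity
$$\pa_rG=w\pa_rT-\langle w\pa_rT\rangle
+\De_S^{-1}\dv_S(\pa_rw\,\na_ST-\pa_rT\,\na_Sw)$$
shows that $N$ involves only first derivatives of $w$ and $T$. The operator
$\De_S^{-1}\dv_S$ is bounded in the Sobolev spaces of a shell, and $W_2^{k-1}$ is
an algebra for $k\ge3$. So, if $u$ is supported in a fixed shell, then so is
$N(u,T)$, and
\begin{equation}\label{25}
 |N(u,T)|_{k-1}\le c\big(\|u\|_{W_2^{k-1}}+\|w\|_{W_2^k}\big)|T|_k,\qquad k\ge3.
\end{equation}
For a given flow $u$, equation (\ref{24}) is linear. Lemma \ref{2l2} then applies
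to all data in $V$. Its proof works in each $V^k$, $k\ge3$, so the solution
operator is continuous from $V$ to $C^\infty([0,t_*];V)$.
\end{remark}

\textsc{Proof of Lemma \ref{2l1}} Condition (\ref{i3}) says that $\na_Sw$ and
$\na_ST$ are parallel. Therefore the form $w\,dT$ is closed on each sphere, hence
exact, and (\ref{22}) is its potential. It follows that
$$u\times B=w\na T-(u\cdot\na T)x=\na G-(u_S\cdot\na T+r^{-1}\pa_rG)\,x.$$
For any $h$, we have $\curl(hx)=\na h\times x$ and
$\De(\na h\times x)=\na\De h\times x$. So (\ref{i1}) means that the gradient of
(\ref{23}) is parallel to $x$. Lemma \ref{2l1} is proved.

\medskip
\textsc{Proof of Lemma \ref{2l2}} Consider the equation
$$\theta(t)=E(t)\theta_0+\int\limits_0^tE(t-s)F(s,\theta(s))\,ds$$
in $C([0,t_*];V^3)$ with the norm $\sup_te^{-\Lambda t}|\theta(t)|_3$. By
(\ref{21}), the right-hand side has Lipschitz constant at most
$cL\Lambda^{-1/2}$ on the ball of radius $\delta_1e^{-\Lambda t_*}$. Choose
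$\Lambda$ so that this constant is at most $1/2$, and put $C=2e^{\Lambda t_*}$.
The contraction principle gives existence, uniqueness, the bound, and the
continuous dependence.

If $\theta\in C([0,t_*];V^k)$, then $F(\cdot,\theta)\in C([0,t_*];V^{k-1})$, and
(\ref{21}) with $a=3/2$ gives $\theta\in C([0,t_*];V^{k+1/2})$. Thus
$\theta\in C([0,t_*];V)$. Smoothness in time follows from the equation. Lemma
\ref{2l2} is proved.

\medskip
The next proposition is not used in the proof of Theorem \ref{it1}. We include it
to make the role of (\ref{i4}) clear. The use of extreme values over spheres is
taken from the decay theory \cite{KSB}, \cite{K}.

\begin{pro}\label{2p4}
Let $u$ and $T$ be smooth in $\overline\Om\times[0,t_*]$, let $T=0$ on $\pa\Om$,
and let $\na T\times x$ solve (\ref{i1}). If (\ref{i4}) holds with a smooth
function $f$, then the flux
$$\Phi(t)=\int\limits_0^1r\Big(\max_\om T(r\om,t)-\min_\om T(r\om,t)\Big)dr$$
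does not increase.
\end{pro}
\textsc{Proof} Let $P(\xi,r,t)$ be a primitive of $f$ in $\xi$. Then $G$ differs
from $P(T,r,t)$ by a function of $r$ and $t$. By Lemma \ref{2l1},
$$\pa_t(rT)+\pa_r[P(T,r,t)]+r\,u_S\cdot\na T=\pa_r^2(rT)+r^{-1}\De_ST+c_0(r,t).$$
The function $M=\max_\om T$ is Lipschitz and semiconvex. Where it is twice
differentiable, we have $\pa_tM=\pa_tT$, $\pa_rM=\pa_rT$,
$\pa_r^2M\ge\pa_r^2T$, $\na_ST=0$, and $\De_ST\le0$ at a maximizing $\om$. The
singular part of $\pa_r^2M$ is nonnegative. Hence, in distributions,
$$\pa_t(rM)+\pa_r[P(M,r,t)]\le\pa_r^2(rM)+c_0.$$
The function $m=\min_\om T$ satisfies the opposite inequality. So
$D=r(M-m)\ge0$ and $q=P(M,r,t)-P(m,r,t)$ satisfy $\pa_tD+\pa_rq\le\pa_r^2D$.
Both vanish at $r=0$ and $r=1$. We test with the concave function
$\min\{1,r/\rho,(1-r)/\rho\}$ and let $\rho\to0$. Proposition \ref{2p4} is proved.

\section{Two classes of flows preserving toroidal fields}

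We call a flow \emph{tangential} if $u\cdot x=0$. Then (\ref{i3}) holds for every
$T$, and (\ref{24}) reads
\begin{equation}\label{31}
 \pa_tT+u\cdot\na T=\De T.
\end{equation}
The solution operator of (\ref{31}) extends to a contraction of $H$.

For $T\in H$, let
$$a_T(r)=\frac1{2\pi}\int\limits_{\om_3>0}T(r\om)\,d\om$$
be the mean over the northern hemisphere. The mean over the southern one is
$-a_T(r)$. Put $I=[1/4,3/4]$, with characteristic function $\chi_I$, and fix a
smooth function $\sigma$ on $[0,1]$ such that
$$|\sigma|\le1,\qquad\sigma(2/3)=1,\qquad\sigma(1/3)=-1.$$
Define two contractions of $H$ by
\begin{equation}\label{32}
 KT=\chi_I(r)\,a_T(r)\sgn(|\mu|-1/2),\qquad RT=\sigma(r)\,a_T(r)\sgn\mu.
\end{equation}
The operator $K$ makes two rings out of one, and $R$ reverses the inner ring.

\begin{pro}\label{3p1}
There are tangential flows on intervals $[0,\ve_n]$, with $\ve_n\to0$, whose
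solution operators $U_n$ have the following property. For every $t>0$, every $k$,
and every compact set $\mathcal C\subset H$,
$$\sup_{T\in\mathcal C}|E(t)(U_n-K)T|_k\to0.$$
The same is true with $R$ in place of $K$.
\end{pro}
\textsc{Proof} We use the approximation of measure preserving maps by
permutations of cells, as in \cite{S} and \cite{BrG}. Let $\mathcal A$ be the set
of weak operator limits of solution operators of tangential flows whose durations
tend to zero. The weak operator topology is metrizable on contractions of $H$, so
$\mathcal A$ is closed. Since $E(t):H\to V^k$ is compact and the $U_n$ are
contractions, it is enough to show that $K,R\in\mathcal A$.

We first work on one sphere, viewed as the rectangle $]-1,1[\times]0,2\pi[$ in the
variables $(\mu,\varphi)$. Let $\mathcal B_0$ be the set of operators
$h\mapsto h\circ\Theta^{-1}$ in $L_2(S^2)$, where $\Theta$ is the time-one map of a
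smooth Hamiltonian with compact support in this rectangle and in the time
interval $]0,1[$. This set is closed under composition. Let $\mathcal B$ be its
weak closure.

Divide the rectangle into equal rectangular cells, and let $\Pi$ be the union of
two adjacent cells. Choose affine coordinates in which
$\Pi=\{|X|<1,\ |Y|<1\}$. The Hamiltonian $\varrho=(X^{2j}+Y^{2j})^{1/j}$ is even
and homogeneous of degree two. So all its nonconstant orbits have the same
period, and after half of this period each point $(X,Y)$ has moved to $(-X,-Y)$.
Replace $\varrho$ by $\zeta(\varrho)$, where $\zeta$ is smooth, is constant near
$0$, vanishes for $\varrho\ge1-\rho/2$, and has $\zeta'=1$ on $[\rho,1-\rho]$.
Taking $j$ large and $\rho$ small, we see that the half-turn of $\Pi$, which
exchanges the two cells, defines a strong limit of elements of $\mathcal B_0$.
Products of such limits are again such limits. Hence every permutation of the
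cells is realized by a measure preserving map whose operator lies in $\mathcal B$.

Now let $\{P_i\}$ and $\{P_i'\}$ be two partitions of $S^2$, with $|P_i|=|P_i'|$,
whose elements are unions of the four bands bounded by $\mu=0$ and $\mu=\pm1/2$.
We claim that the operator
\begin{equation}\label{33}
 h\mapsto\sum_i\Big(\frac1{|P_i|}\int\limits_{P_i}h\,d\om\Big)\chi_{P_i'}
\end{equation}
belongs to $\mathcal B$. Take an $l\times l$ grid with $l$ divisible by $4$, and let
$l_i$ be the number of its cells in $P_i$. Subdivide each cell into equal small
cells, whose number is divisible by every $l_i$. Permute the small cells so that
each large cell of $P_i$ sends the same number of them to each large cell of
$P_i'$. The resulting operator has the same bilinear form as (\ref{33}) on
functions that are constant on the large cells. Letting $l\to\infty$ proves the
claim.

Next, split $]0,1[$ into finitely many intervals, and choose an element of
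$\mathcal B_0$ for each of them. Multiply its Hamiltonian by a cut-off function of
$r$ with compact support in that interval. This gives a tangential flow $v$ on
$[0,1]$, with flow map $\Theta_s$. Solve (\ref{31}) on $[0,\ve]$ with
$u=\ve^{-1}v(x,t/\ve)$ and $T(0)=T_0\in V$. The energy estimate gives
$$\|T(\ve)-T_0\circ\Theta_1^{-1}\|_{L_2}\le
\ve\sup_s\|\De(T_0\circ\Theta_s^{-1})\|_{L_2}.$$
So the operator $T_0\mapsto T_0\circ\Theta_1^{-1}$ lies in $\mathcal A$. We let the
cut-off functions tend to one and then pass to weak limits on each interval. It
follows that $\mathcal A$ contains every operator which, on each of the intervals,
acts on the spheres by an operator of the form (\ref{33}).

The operator $K$ is of this kind. For $r\in I$, it sends the northern hemisphere
to $\{|\mu|>1/2\}$ and the southern one to $\{|\mu|<1/2\}$. For $r\notin I$, it
uses the trivial partition. The operator $R$ is of this kind when $\sigma$ is
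replaced by a step function with values $\pm1$. Our $\sigma$ is a weak-$*$ limit
of such step functions. Proposition \ref{3p1} is proved.

\medskip
We turn to the second class. Let
$$Q=]0,1[\times]-1,1[,\qquad Q_\pm=\{(r,\mu)\in Q:\ \pm\mu>0\}.$$
A flow $v$ on $[0,t_*]$ is \emph{meridional} if its trajectories satisfy
\begin{equation}\label{34}
 \dot r=r^{-2}\pa_\mu\psi,\qquad\dot\mu=-r^{-2}\pa_r\psi,\qquad\dot\varphi=0
\end{equation}
for some $\psi\in C_0^\infty(Q\times]0,t_*[)$. Its flow map $\Psi_s$ preserves the
measure $r^2dr\,d\mu$. We extend $\Psi_s$ to $\overline Q$ by the identity and also
regard it as a map of $\overline\Om$.

If $T\in V$ is axisymmetric, then
\begin{equation}\label{35}
 \na T\times x=b\,e_3\times x,\qquad b=r^{-1}\pa_\mu T,\qquad
 x_1b=(x_1\pa_3-x_3\pa_1)T.
\end{equation}
The last expression is odd in $x_1$. Hence $b$ is smooth in $\overline\Om$, and
$\|b\|_{C^2}\le c|T|_6$.

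\begin{lemma}\label{3l2}
Let $v$ be a meridional flow on $[0,1]$, and let $\overline T_0\in V$ be
axisymmetric. Let $\overline T$ be the solution of (\ref{24}) on $[0,\ve]$ with
$u=\ve^{-1}v(x,t/\ve)$ and $\overline T(0)=\overline T_0$. Then $\overline T$ is
axisymmetric, and $b=r^{-1}\pa_\mu\overline T$ satisfies
\begin{equation}\label{36}
 \sup_{0\le s\le1}\|b(\cdot,\ve s)-b(\cdot,0)\circ\Psi_s^{-1}\|_{L_\infty}
 \le c(v)\,\ve\,|\overline T_0|_6.
\end{equation}
\end{lemma}
\textsc{Proof} Axisymmetry follows from uniqueness. It implies (\ref{i3}), so
$b\,e_3\times x$ solves (\ref{i1}). This gives the classical equation
$$\pa_tb+u\cdot\na b=\mathcal Lb,\qquad
\mathcal L=\De+\frac2{x_1^2+x_2^2}(x_1\pa_1+x_2\pa_2),$$
with $b=0$ on $\pa\Om$. On smooth axisymmetric functions, the last term of
$\mathcal L$ is controlled by the $C^2$ norm and equals $2\pa_1^2$ on the axis.
Therefore the maximum principle holds. The difference $e$ estimated in (\ref{36})
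vanishes on the parabolic boundary and satisfies
$$\pa_se+v\cdot\na e-\ve\mathcal Le
=\ve\mathcal L\big(b(\cdot,0)\circ\Psi_s^{-1}\big).$$
This yields (\ref{36}). Lemma \ref{3l2} is proved.

\medskip
The following proposition removes the requirement of exact axisymmetry.

\begin{pro}\label{3p3}
Let $\overline u$ be a meridional flow on $[0,\ve]$ whose function $\psi$ is
supported in $\Gamma\times]0,\ve[$, where $\Gamma\subset Q$ is compact. Let
$\mathcal K$ be a compact subset of $V$ consisting of axisymmetric functions.
Assume that, for every $\overline T_0\in\mathcal K$, the solution $\overline T$ of
(\ref{24}) with $u=\overline u$ and $\overline T(0)=\overline T_0$ satisfies
\begin{equation}\label{37}
 \pa_\mu\overline T\ne0\qquad\mbox{on }\Gamma\times[0,\ve].
\end{equation}
Then there are $\delta_0>0$, $C_0>0$, and a map
$\mathcal F(\overline T_0,\theta_0)\in V$, defined for $\overline T_0\in\mathcal K$
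and $\theta_0\in V$ with $|\theta_0|_3\le\delta_0$, such that
$\mathcal F(\overline T_0,\theta_0)$ is reachable from $\overline T_0+\theta_0$ in
time $\ve$ and
\begin{equation}\label{38}
 |\mathcal F(\overline T_0,\theta_0)-\overline T(\ve)|_3\le C_0|\theta_0|_3.
\end{equation}
The map $\mathcal F$ is continuous with values in $V^3$.
\end{pro}
\textsc{Proof} For a function $w$ supported in a shell, put
$\widetilde w=w-\langle w\rangle$ and
$$\mathcal U[w]=r^{-1}\widetilde w\,\om
-r^{-1}\na_S\De_S^{-1}\pa_r(r\widetilde w).$$
This field is divergence free and supported in the same shell, and
$\mathcal U[w]\cdot x=\widetilde w$. The operator $\mathcal U$ is bounded from
$W_2^k$ to $W_2^{k-1}$. If $\overline w=\overline u\cdot x$, then
$\langle\overline w\rangle=0$ and $\mathcal U[\overline w]=\overline u$. Indeed,
the difference of the two fields is tangential, axisymmetric, and divergence
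free, and it has no azimuthal component, so it vanishes.

Let $\Gamma_d$ be the closed $d$-neighborhood of $\Gamma$. By (\ref{37}) and
compactness, there is $d>0$ such that $\Gamma_{3d}\subset Q$ and
$|\pa_\mu\overline T|\ge d$ on $\Gamma_{3d}\times[0,\ve]$ for all
$\overline T_0\in\mathcal K$. For $(r,\mu)\in\Gamma_{2d}$ and $|\xi|<d^2$, the
equation
\begin{equation}\label{39}
 \overline T(r,\nu,t)=\overline T(r,\mu,t)+\xi
\end{equation}
has a unique solution $\nu$ with $|\nu-\mu|<d$, and $\nu$ is a smooth function of
$(r,\mu,t,\xi)$. Fix $\zeta\in C_0^\infty(]-d^2,d^2[)$ equal to one for
$|\xi|\le d^2/2$. Define
$$W(x,t,\xi)=\zeta(\xi)\,\overline w(r,\nu,t)$$
where $\nu$ is defined, and $W=0$ elsewhere. If $(r,\mu)\notin\Gamma_d$, then
$(r,\nu)\notin\Gamma$ and $W=0$. Thus $W$ is smooth on
$\overline\Om\times[0,\ve]\times\mathbb R$. It depends continuously on
$\overline T_0\in\mathcal K$ together with all its derivatives, and
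$W(x,t,0)=\overline w(x,t)$.

We look for a solution of (\ref{24}) in the form
$$T=\overline T+\theta,\qquad u=\mathcal U[W(x,t,\theta(x,t))].$$
The equation for $\theta$ is $\pa_t\theta+A\theta=F(t,\theta)$, where
$$F(t,\theta)=N\big(\mathcal U[W(\cdot,t,\theta)],\overline T+\theta\big)
-N(\overline u,\overline T).$$
We have $F(t,0)=0$. Superposition with $W$ is a smooth map of $W_2^k(\Om)$ into
itself for $k>3/2$, and it is Lipschitz on bounded sets. Together with
(\ref{25}), this shows that $F$ satisfies the assumptions of Lemma \ref{2l2}, with
constants independent of the parameter $\overline T_0\in\mathcal K$. Choose
$\delta_1$ so that $|\theta|_3\le\delta_1$ implies $\sup|\theta|\le d^2/2$. Lemma
\ref{2l2} gives the solution $\theta$, and we set
$\mathcal F(\overline T_0,\theta_0)=T(\ve)$. The continuity of $\mathcal F$ and
(\ref{38}) follow from the same lemma.

The field $u$ is smooth and divergence free. It is supported in a shell and
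vanishes at all times at which $\overline u$ does. So it is a flow on $[0,\ve]$.
It remains to check (\ref{i3}). In the interior of $\Gamma_{2d}$, let $\nu(x,t)$ be
the solution of (\ref{39}) with $\xi=\theta(x,t)$. Then
$$T=\overline T(r,\nu(x,t),t),\qquad W=\overline w(r,\nu(x,t),t).$$
Hence $\na_ST$ and $\na_S(u\cdot x)=\na_SW$ are both multiples of $\na_S\nu$.
Outside $\Gamma_d$, we have $\na_S(u\cdot x)=0$. Thus (\ref{i3}) holds everywhere,
and Remark \ref{2r3} applies. Proposition \ref{3p3} is proved.

\section{Proof of Theorem \ref{it1}}

We measure the flux by the bounded linear functional
\begin{equation}\label{41}
 \ell(T)=2\int\limits_Ir\,a_T(r)\,dr=\int\limits_\Om T\phi\,dx,\qquad
 \phi=\frac{\chi_I(r)\sgn\mu}{2\pi r},
\end{equation}
on $H$. Let $\mathcal G_\tau(x,y)$ be the Dirichlet heat kernel of $\Om$ at time
$\tau>0$, and put
$$g(r)=r\int\limits_{S^2}\mathcal G_\tau(\cdot,r\om)\sgn\om_3\,d\om,\qquad
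Z(r,\mu)=\frac12\,\sigma(r)(1-|\mu|)\,g(r).$$
Each $g(r)$ is odd in $x_3$ and belongs to $V$. By the maximum principle, it is
positive in the upper half of $\Om$ if $0<r<1$. The function $Z$ is Lipschitz
from $\overline Q$ to $V^2$ and vanishes for $\mu=\pm1$.

For an axisymmetric $T\in V$, we have
$2a_T=\int_{-1}^1(1-|\mu|)\pa_\mu T\,d\mu$. Therefore
\begin{equation}\label{42}
 E(\tau)RT=\int\limits_0^1r\sigma(r)a_T(r)g(r)\,dr
 =\int\limits_QZ\,b\,r^2dr\,d\mu,\qquad b=r^{-1}\pa_\mu T.
\end{equation}

Let $z_+=(2/3,1/10)\in Q_+$ and $z_-=(1/3,-1/10)\in Q_-$, and set
$$T_*=Z(z_+)-Z(z_-)=\frac9{20}\big(g(2/3)+g(1/3)\big).$$
If $r$ is an interior point of $I$, then, by (\ref{41}) and dominated convergence,
$$\ell(g(r))=r\int\limits_{S^2}(E(\tau)\phi)(r\om)\sgn\om_3\,d\om\to2
\qquad\mbox{as }\tau\to0.$$
So $\ell(T_*)\to9/5$. We fix $\tau<t_0/2$ so small that
\begin{equation}\label{43}
 \lambda_*=\ell(T_*)>7/4.
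\end{equation}

Since $a_{T_*}>0$ on $I$ and $V^2$ embeds into $C(\overline\Om)$, there is
$\delta>0$ such that $a_T>0$ on $I$ for all $T$ in the set
$$\mathcal C=\{T\in V^2:\ \ell(T)=1,\ |T-T_*/\lambda_*|_2\le\delta\}.$$
This set is nonempty, convex, and compact in $H$. Fix $\kappa>0$ so small that
\begin{equation}\label{44}
 |T-T_*|_2\le4\kappa\quad\Longrightarrow\quad
 \ell(T)>3/2\quad\mbox{and}\quad T/\ell(T)\in\mathcal C.
\end{equation}
We shall build a continuous map $\mathcal S:\mathcal C\to V^2$, with values in
$V$, such that $|\mathcal S(T)-T_*|_2\le4\kappa$ and such that $\mathcal S(T)$ is
reachable from $T$ whenever $T\in\mathcal C\cap V$. The order of the choices below
is essential.

We begin with the meridional flow. Let $\Sigma_\pm=I\times\{\pm1/2\}$. For every
$\rho>0$, there is a meridional flow $v$ on $[0,1]$, with $\psi$ supported in
$\Gamma\times]0,1[$ for a compact set $\Gamma\subset Q_+\cup Q_-$, such that
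$\Psi_1(\Sigma_\pm)$ lies in the $\rho$-neighborhood of $z_\pm$. To see this, use
the variables $y=r^3/3$ and $\mu$, in which (\ref{34}) is a canonical Hamiltonian
system and $Q_\pm$ are rectangles. A quadratic Hamiltonian shrinks $\Sigma_\pm$
towards its midpoint while keeping it on the line $\mu=\pm1/2$. A linear one then
translates it to $z_\pm$. We multiply these Hamiltonians by a function from
$C_0^\infty(Q_\pm)$ that equals one near the set swept by the segment.

For axisymmetric $T\in H$, define
$$\mathcal MT=-\int\limits_Q\pa_\mu(Z\circ\Psi_1)\,T\,r\,dr\,d\mu.$$
By the Cauchy--Schwarz inequality, $|\mathcal MT|_2\le c(v,\tau)|T|_0$. If, in
addition, $T\in V$ and $b=r^{-1}\pa_\mu T$, then integration by parts and the
invariance of $r^2dr\,d\mu$ give
\begin{equation}\label{45}
 \mathcal MT=\int\limits_QZ\,(b\circ\Psi_1^{-1})\,r^2dr\,d\mu.
\end{equation}
On the other hand, (\ref{32}) shows that, for any $T\in H$,
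$$\mathcal MKT=\int\limits_I2r\,a_T(r)
\big[Z(\Psi_1(r,1/2))-Z(\Psi_1(r,-1/2))\big]dr.$$
If $T\in\mathcal C$, the weight $2ra_T$ is positive and has integral one over $I$.
Hence we may fix $\rho$ and $v$ so that
\begin{equation}\label{46}
 |\mathcal MKT-T_*|_2\le\kappa,\qquad T\in\mathcal C.
\end{equation}

The set $K\mathcal C$ is compact in $H$, and $E(t)\to{\rm id}$ strongly as $t\to0$.
So we may fix $\tau'\in]0,\tau/4[$ such that the axisymmetric functions
$$\overline T_0=E(\tau')KT,\qquad T\in\mathcal C,$$
satisfy
\begin{equation}\label{47}
 |\mathcal M\overline T_0-\mathcal MKT|_2\le\kappa.
\end{equation}
These functions form a compact subset $\mathcal K$ of $V$. To apply Proposition
\ref{3p3}, we need to know that they have no zeros of $\pa_\mu\overline T_0$ in
$Q_+\cup Q_-$.

\begin{lemma}\label{4l1}
If $\overline T_0\in\mathcal K$, then $\pm\pa_\mu\overline T_0>0$ in $Q_\pm$.
\end{lemma}
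\textsc{Proof} Let $T\in\mathcal C$. Since $a_T>0$ on $I$, the function $KT$ is a
limit in $H$ of smooth functions $T_j=a_j(r)h_j(\mu)$ of the following kind:
$a_j\ge0$ has compact support in $]0,1[$, and $h_j$ is even, has zero mean, and is
nondecreasing on $[0,1]$.

The operator $J=x_1\pa_3-x_3\pa_1$ generates rotations, so it commutes with
$E(t)$. By (\ref{35}), the function $JT_j$ is odd in $x_1$ and in $x_3$, and it is
nonnegative in $\Om'=\Om\cap\{x_1>0,\ x_3>0\}$. Hence $JE(t)T_j$ solves the heat
equation in $\Om'$, vanishes on $\pa\Om'$, and is nonnegative. Letting
$j\to\infty$, we find that $JE(t)KT\ge0$ in $\Om'$ for $t>0$.

By the strong maximum principle, either $J\overline T_0>0$ in $\Om'$, or
$JE(t)KT=0$ for $0<t\le\tau'$. In the second case, $E(t)KT$ does not depend on
$\mu$. Having zero spherical means, it vanishes. Then $KT=0$, which contradicts
$\ell(T)=1$. The claim now follows from (\ref{35}) and the evenness of
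$\overline T_0$ in $\mu$. Lemma \ref{4l1} is proved.

\medskip
We return to the construction. For $\overline T_0\in\mathcal K$, let $\overline T$
be the solution from Lemma \ref{3l2}, with the velocity
$\overline u=\ve^{-1}v(x,t/\ve)$. By Lemma \ref{4l1} and compactness,
$r^{-1}|\pa_\mu\overline T_0|$ is bounded below on $\Gamma$, uniformly in
$\overline T_0\in\mathcal K$. The maps $\Psi_s$ preserve $\Gamma$. So (\ref{36})
implies (\ref{37}) for all small $\ve$. In view of (\ref{36}), (\ref{42}), and
(\ref{45}), we may fix $\ve\in]0,\tau/4[$ such that (\ref{37}) holds and
\begin{equation}\label{48}
 |E(\tau)R\overline T(\ve)-\mathcal M\overline T_0|_2\le\kappa,\qquad
 \overline T_0\in\mathcal K.
\end{equation}
Let $\delta_0$, $C_0$, and $\mathcal F$ be given by Proposition \ref{3p3}.

The tangential flows are chosen last. Let $U_n$ and $U_n'$ be the operators from
Proposition \ref{3p1} for $K$ and $R$, with durations $\ve_n$ and $\ve_n'$. Put
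$$\theta_0=E(\tau')(U_n-K)T,\qquad T\in\mathcal C,$$
so that $E(\tau')U_nT=\overline T_0+\theta_0$. By Proposition \ref{3p1},
$|\theta_0|_3\to0$ uniformly on $\mathcal C$. For large $n$, we can therefore
define
\begin{equation}\label{49}
 \mathcal S(T)=E(\tau)U_n'\,\mathcal F(\overline T_0,\theta_0)\in V.
\end{equation}
Using (\ref{21}), (\ref{38}), and the fact that $U_n'$ is a contraction of $H$, we
find
$$|\mathcal S(T)-E(\tau)R\overline T(\ve)|_2\le c\,\tau^{-1}C_0|\theta_0|_3
+|E(\tau)(U_n'-R)\overline T(\ve)|_2.$$
The functions $\overline T(\ve)$ form a compact subset of $H$. So, by Proposition
\ref{3p1}, the right-hand side tends to zero uniformly on $\mathcal C$. We fix $n$
such that it is at most $\kappa$ and $\ve_n,\ve_n'<\tau/4$. Combining this with
(\ref{46}), (\ref{47}), and (\ref{48}), we obtain
\begin{equation}\label{410}
 |\mathcal S(T)-T_*|_2\le4\kappa,\qquad T\in\mathcal C.
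\end{equation}

The map $\mathcal S$ is continuous on $\mathcal C$ in the topology of $H$. By
(\ref{44}) and (\ref{410}), the map
$$T\mapsto\mathcal S(T)/\ell(\mathcal S(T))$$
sends $\mathcal C$ continuously into itself. The Schauder theorem gives
$T_0\in\mathcal C$ such that
\begin{equation}\label{411}
 \mathcal S(T_0)=\lambda T_0,\qquad\lambda=\ell(\mathcal S(T_0))>3/2.
\end{equation}
In particular, $T_0\in V$. Also $T_0\ne0$, because $\ell(T_0)=1$.

Formula (\ref{49}) describes five successive stages: a tangential flow, free
decay, the flow of Proposition \ref{3p3}, a tangential flow, and free decay. Thus
$\lambda T_0$ is reachable from $T_0$ in time
$$t_*=\ve_n+\tau'+\ve+\ve_n'+\tau<2\tau<t_0.$$
Let $u$ and $T$ be the corresponding flow and solution on $[0,t_*]$. Extend them
to all times by
$$u(x,t+t_*)=u(x,t),\qquad T(x,t+t_*)=\lambda T(x,t).$$
The extensions are smooth, since $u$ vanishes near the multiples of $t_*$.
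Equation (\ref{i1}) is linear in $B$, so $B=\na T\times x$ solves it for all $t$
and satisfies (\ref{i5}). Finally, $B(\cdot,0)\ne0$, because $T_0$ is nonzero and
has zero spherical means. Theorem \ref{it1} is proved.

\section{Application to a ball surrounded by an insulator}

Let $\Om_\rho=\{|x|<\rho\}$ be filled with a fluid of constant magnetic
diffusivity $\eta>0$, and let its exterior be insulating. The kinematic dynamo
problem is
\begin{equation}\label{51}
 \pa_tB-\eta\De B=\curl(u\times B),\qquad\dv B=0\qquad\mbox{in }\Om_\rho;
\end{equation}
\begin{equation}\label{52}
 \curl B=0,\qquad\dv B=0\qquad\mbox{in }\mathbb R^3\setminus\overline\Om_\rho;
\end{equation}
\begin{equation}\label{53}
 B\mbox{ is continuous in }\mathbb R^3,\qquad B\to0\mbox{ as }|x|\to\infty.
\end{equation}
A nondecaying solution that vanishes outside the conductor is called an invisible
dynamo, see \cite{KSB} and, for a recent discussion, \cite{GP}.

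\begin{theorem}\label{5t1}
Let $\rho$, $\eta$, and $\gamma_0$ be positive. There are a smooth time-periodic
divergence free velocity $u$, compactly supported in $\Om_\rho$, and a solution $B$
of (\ref{51})--(\ref{53}) such that
$$B\cdot x=0\quad\mbox{in }\mathbb R^3,\qquad B=0\quad\mbox{outside }\Om_\rho$$
at all times, and
$$C^{-1}e^{\gamma t}\le\|B(\cdot,t)\|_{L_2(\mathbb R^3)}\le Ce^{\gamma t},\qquad
t\in\mathbb R,$$
for some $\gamma>\gamma_0$ and $C>0$.
\end{theorem}
\textsc{Proof} The substitution
$$u\mapsto\frac\eta\rho\,u\Big(\frac x\rho,\frac{\eta t}{\rho^2}\Big),\qquad
B\mapsto B\Big(\frac x\rho,\frac{\eta t}{\rho^2}\Big)$$
reduces the claim to the case $\rho=\eta=1$. Take $u$ and $T$ from Theorem
\ref{it1} with $t_0=\gamma_0^{-1}\ln(3/2)$, and put
$\gamma=t_*^{-1}\ln\lambda>\gamma_0$. Since $T=0$ on $\pa\Om$, the vector $\na T$
is parallel to $x$ there, so $B=0$ on $\pa\Om$. The extension of $B$ by zero
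therefore satisfies (\ref{51})--(\ref{53}).

By (\ref{i5}), the function $e^{-\gamma t}\|B(\cdot,t)\|_{L_2}$ is continuous and
periodic. If it vanished at some time, the energy estimate for (\ref{i1}) with
$B=0$ on $\pa\Om$ would give $B=0$ at all later times, and hence at all times by
(\ref{i5}). So it is bounded above and below by positive constants. Theorem
\ref{5t1} is proved.

\end{document}
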